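\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\I}{{\rm I}}
\newcommand{\T}{{\rm T}}

\begin{document}

\title[Direct images under Frobenius]{A short proof of Sun's theorem on
direct images under Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:X\to X_1$ be the relative Frobenius morphism of a polarized smooth
projective variety whose canonical divisor has nonnegative degree, and let $W$
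be a vector bundle on $X$. A theorem of X.~Sun bounds the instability of $F_*W$
by those of the bundles $W\otimes\T^{\ell}(\Omega^1_X)$ and gives a criterion
for $F_*W$ to be stable. We give a short proof (Theorem \ref{main}, Corollary
\ref{inst}) which uses neither connections nor combinatorics. It rests on the
fact that, at the generic point, all automorphisms of $W$ preserve the canonical
filtration of $F^*F_*W$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $X$ is
a smooth projective $k$-variety of dimension $n\ge1$ with an ample divisor
${\rm H}$, and $F:X\to X_1$ is the relative Frobenius morphism. The degree of a
coherent sheaf $Q$ is $\deg Q=c_1(Q)\cdot{\rm H}^{n-1}$. If $Q\ne0$ is torsion
free, its slope is $\mu(Q)=\deg Q/\rk Q$, and it is semistable (resp.\ stable)
if $\mu(G)\le\mu(Q)$ (resp.\ $<$) for all $G\subset Q$ with $0<\rk G<\rk Q$. Its
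instability $\I(Q)=\mu_{\max}(Q)-\mu_{\min}(Q)$ is the difference of the extreme
slopes of its Harder--Narasimhan filtration. Let $\T^{\ell}(\Omega^1_X)$ be the
truncated symmetric powers of $\Omega^1_X$ (Definition \ref{trunc}), and for a
vector bundle $W\neq0$ put
$$\I(W,X)=\max_{0\le\ell\le n(p-1)}\I(W\otimes\T^{\ell}(\Omega^1_X)).$$

Suppose that $K_X\cdot{\rm H}^{n-1}\ge0$. Sun proved in \cite[Theorem 4.8]{S1}
that
$$\mu(\sE)-\mu(F_*W)\le\frac{\I(W,X)}{p}\qquad\text{for all }0\ne\sE\subset F_*W,$$
and that $F_*W$ is stable if $K_X\cdot{\rm H}^{n-1}>0$ and all the bundles
$W\otimes\T^{\ell}(\Omega^1_X)$ are stable. He deduced that
$\I(F_*W)\le p^{n-1}\rk(W)\,\I(W,X)$ (\cite[Corollary 4.9]{S1}). We give a new
and self-contained proof of these statements. It yields slightly more. For the
stability of $F_*W$, it suffices that $W$ be stable and the other bundles
semistable (Theorem \ref{main}; for rank one see \cite[Theorem 4.9]{S2}). Also,
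the factor $p^{n-1}\rk(W)$ can be replaced by $2/p$ (Corollary \ref{inst}).

On a curve of genus $g\ge2$, the theorem says that $F_*$ preserves stability
(Corollary \ref{curves}). Lange and Pauly \cite{LP} had shown this for line
bundles. Mehta and Pauly \cite{MP} showed, independently of Sun and by another
method, that $F_*$ preserves semistability on curves.

We keep the outline of \cite{S1}. The bundle $V=F^*F_*W$ has a canonical
filtration $V_{\ell}$ with quotients $W\otimes\T^{\ell}(\Omega^1_X)$, introduced
for curves by Joshi, Ramanan, Xia and Yu \cite{JRXY}, and in higher dimension by
Sun and by Kitadai and Sumihiro \cite{KS}. As in \cite{KS}, we define it by the
powers of the ideal of the diagonal. The slopes of the quotients are
nondecreasing in $\ell$, so the difficulty is to show that not too much of
$F^*\sE$ lies deep in the filtration.

For this, Sun proves that the ranks $r_{\ell}$ of the graded pieces of $F^*\sE$
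satisfy $r_{\ell}\le r_{n(p-1)-\ell}$ when $2\ell\ge n(p-1)$. He uses the
canonical connection to obtain a module over a ring of differential operators,
dualizes, passes to leading monomials, and constructs a matching between
monomials of complementary degrees by a double induction suggested by F.~Leng
(\cite[Lemmas 4.5, 4.6 and Proposition 4.7]{S1}). The later account \cite{S2}
relies on the same inequalities, and we know of no other proof in arbitrary
dimension.

We bypass these inequalities and prove instead (Proposition \ref{rank}) that
\begin{equation}\label{intro}
\frac{\rk(F^*\sE\cap V_{\ell})}{\rk\sE}\le\frac{\rk V_{\ell}}{\rk V}
\qquad\text{for every }\ell .
\end{equation}
The reason is a symmetry. Ranks depend only on the generic point, where $W$ is a
vector space $U$ over $K=k(X)$ and $\sE$ is a $K^p$-subspace of $U$. Among the
subspaces which are worst for \eqref{intro} there is a largest one. It is
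invariant under $\GL_K(U)$, so it is $0$ or $U$, and neither of these violates
the inequality. Summing \eqref{intro} over $\ell$ gives the slope estimate, and
the case $\ell=1$ gives stability. Since we compare $F^*\sE$ directly with $V$,
we never have to compute $\mu(F_*W)$, for which \cite{S1} uses Riemann--Roch.
Nor do we need the Koszul resolution of $\T^{\ell}(\Omega^1_X)$.

The principle that a largest extremal subobject inherits all symmetries is old.
It comes from the uniqueness of the Harder--Narasimhan filtration \cite{HN}, here
in the setting of filtered vector spaces (cf.\ \cite{FW}), and it is the usual
way to see that irreducible homogeneous bundles are semistable. Hamidoune's
method of atoms in additive combinatorics is of the same kind; see \cite{BSZ,BL}
for its linear versions. Our contribution is the observation that this
principle, applied to the generic fibre of $F_*W$, proves Sun's theorem.

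Section 2 describes the filtration, Section 3 proves \eqref{intro}, and Section 4
deduces the theorem. The argument is the same in all dimensions, so curves are
not treated separately.

\section{The filtration in any dimension}

The projection $X_1\to X$ is an isomorphism of schemes, and we use it to
transport ${\rm H}$ to $X_1$. It turns $F$ into the absolute Frobenius, which is
finite and flat of degree $p^n$ and raises line bundles to the $p$-th power.
Thus $F^*$ is exact, preserves ranks, and multiplies degrees by $p$. We regard
$\sO_{X_1}$ as the subring $\sO_X^p\subset\sO_X$ and write $N=n(p-1)$. Then
$$V:=F^*F_*W=\sO_X\otimes_{\sO_X^p}W$$
is a module over $\sO_X\otimes_{\sO_X^p}\sO_X$, and its $\sO_X$-module structure
comes from the left factor.

\begin{defn}
Let $J$ be the kernel of the multiplication map
$\sO_X\otimes_{\sO_X^p}\sO_X\to\sO_X$. The \emph{canonical filtration} of $V$ is
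$V_{\ell}=J^{\ell}V$, $\ell\ge0$.
\end{defn}

\begin{defn}[cf.\ {\cite[Definition 3.4]{S1}}]\label{trunc}
For a vector space or vector bundle $M$, the \emph{truncated symmetric power}
$\T^{\ell}(M)$ is the image of
$$s:\Sym^{\ell}(M)\to M^{\otimes\ell},\qquad
v_1\cdots v_{\ell}\mapsto\sum_{\sigma\in{\rm S}_{\ell}}
v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(\ell)}.$$
\end{defn}

The next lemma is known (\cite[Theorem 3.7, Lemma 4.3]{S1}). We include a direct
proof.

\begin{lem}\label{filt}
We have $V_{N+1}=0$. For $0\le\ell\le N$, the quotient
$Q_{\ell}=V_{\ell}/V_{\ell+1}$ is a nonzero vector bundle, and
$$Q_{\ell}\cong W\otimes\T^{\ell}(\Omega^1_X),\qquad
\mu(Q_{\ell})=\mu(W)+\ell\,\mu(\Omega^1_X).$$
\end{lem}

\begin{proof}
Let $\Spec A\subset X$ be an open set with \'etale coordinates $x_1,\dots,x_n$.
The monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ with $0\le a_i<p$ form a basis of
$A$ over $A^p$, that is, $A=A^p[t_1,\dots,t_n]/(t_i^p-x_i^p)$. With
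$y_i=1\otimes x_i-x_i\otimes1$ we get
$$A\otimes_{A^p}A=A[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p),\qquad J=(y_1,\dots,y_n).$$
So $J^{N+1}=0$, and $J^{\ell}/J^{\ell+1}$ is locally free and nonzero for
$\ell\le N$.

Derivations kill $p$-th powers, so $J/J^2=\Omega^1_{X/X_1}=\Omega^1_X$, with
$y_i$ corresponding to $dx_i$. Multiplication gives a global surjection
$\Sym^{\ell}(\Omega^1_X)\to J^{\ell}/J^{\ell+1}$, whose kernel is locally spanned
by the monomials $(dx)^a$ with some $a_i\ge p$. The map $s$ has the same kernel,
since it sends $(dx)^a$ to $a_1!\cdots a_n!$ times the sum of the distinct basis
tensors in which each $dx_i$ occurs $a_i$ times. Hence
$J^{\ell}/J^{\ell+1}\cong\T^{\ell}(\Omega^1_X)$. Now
$V=(\sO_X\otimes_{\sO_X^p}\sO_X)\otimes_{\sO_X}W$ with $W$ locally free, and the
left and right actions of $\sO_X$ on $J^{\ell}/J^{\ell+1}$ agree. Therefore
$Q_{\ell}\cong\T^{\ell}(\Omega^1_X)\otimes W$.

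Finally, $\T^{\ell}(\Omega^1_X)$ is associated with $\Omega^1_X$ by the
representation $\rho$ of $\GL(n)$ on $\T^{\ell}(k^n)$. The character $\det\rho$
equals $\det^m$ for some integer $m$, and evaluation on scalar matrices gives
$nm=\ell\dim\rho$. Thus $c_1(\T^{\ell}(\Omega^1_X))=mK_X$ and
$\mu(\T^{\ell}(\Omega^1_X))=\ell\,\mu(\Omega^1_X)$.
\end{proof}

\section{Ranks in the induced filtration}

Let $K/L$ be a finite field extension and $U\ne0$ a finite-dimensional
$K$-vector space. For an $L$-subspace $E\subset U$, write $E_K=K\otimes_LE$,
which is a $K$-vector space through the left factor. The space $U_K$ is a module
over $K\otimes_LK$.

\begin{lem}\label{key}
Let $\mathfrak a$ be an ideal of $K\otimes_LK$, and put $S=\mathfrak a\,U_K$ and
$c=\dim_KS/\dim_LU$. Then every $L$-subspace $E\subset U$ satisfies
$$\dim_K(E_K\cap S)\le c\,\dim_LE .$$
\end{lem}

\begin{proof}
Put $\varphi(E)=\dim_K(E_K\cap S)-c\dim_LE$. This function takes finitely many
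values, and $\varphi(0)=\varphi(U)=0$. For two subspaces $E$ and $E'$, the spaces
$E_K\cap S$ and $E'_K\cap S$ meet in $(E\cap E')_K\cap S$, and their sum lies in
$(E+E')_K\cap S$. Hence
\begin{equation}\label{super}
\varphi(E+E')+\varphi(E\cap E')\ge\varphi(E)+\varphi(E').
\end{equation}
For $g\in\GL_K(U)$, the automorphism $1\otimes g$ of $U_K$ is linear over
$K\otimes_LK$. It therefore preserves $S$, and so $\varphi(gE)=\varphi(E)$.

Among the subspaces at which $\varphi$ is maximal, choose $E$ of largest
dimension. By \eqref{super}, for every $g\in\GL_K(U)$,
$$\varphi(E+gE)\ge2\varphi(E)-\varphi(E\cap gE)\ge\varphi(E).$$
The choice of $E$ forces $gE\subset E$. Since $\GL_K(U)$ is transitive on
$U\setminus\{0\}$, either $E=0$ or $E=U$. So the maximum of $\varphi$ is $0$.
\end{proof}

\begin{prop}\label{rank}
For every subsheaf $\sE\subset F_*W$ and every $\ell\ge0$,
$$d_{\ell}(\sE):=\frac{\rk V_{\ell}}{\rk V}\,\rk\sE-\rk(F^*\sE\cap V_{\ell})\ \ge\ 0 .$$
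\end{prop}

\begin{proof}
Let $K=k(X)$ and $L=K^p$, and let $U$, $E$, $\mathfrak a$ be the generic stalks
of $W$, $\sE$, $J^{\ell}$. The generic stalks of $V$, $F^*\sE$, $V_{\ell}$ are
then $U_K$, $E_K$, $\mathfrak a\,U_K$, and Lemma \ref{key} applies.
\end{proof}

\section{Stability of direct images}

For a subsheaf $G$ of a vector bundle $Q\neq0$, put
$$\delta(G,Q)=\deg G-\rk(G)\,\mu(Q).$$
Since $\deg G\le\rk(G)\,\mu_{\max}(Q)$ and $\mu(Q)\ge\mu_{\min}(Q)$, we have
\begin{equation}\label{sub}
\delta(G,Q)\le\rk(G)\,\I(Q).
\end{equation}
Given a subsheaf $\sE\subset F_*W$, let
$$G_{\ell}=\frac{F^*\sE\cap V_{\ell}}{F^*\sE\cap V_{\ell+1}}\subset Q_{\ell},
\qquad r_{\ell}=\rk G_{\ell}\qquad(0\le\ell\le N).$$
The following identity plays the role of \cite[Lemma 4.4]{S1}.

\begin{lem}
With this notation,
\begin{equation}\label{ident}
p\,\delta(\sE,F_*W)=\sum_{\ell=0}^N\delta(G_{\ell},Q_{\ell})
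-\mu(\Omega^1_X)\sum_{\ell=1}^Nd_{\ell}(\sE).
\end{equation}
\end{lem}

\begin{proof}
We have $\sum\deg G_{\ell}=p\deg\sE$ and $\sum r_{\ell}=\rk\sE$. Also
$\rk(F^*\sE\cap V_{\ell})=r_{\ell}+\cdots+r_N$, so that
$\sum\ell\,r_{\ell}=\sum_{\ell\ge1}\rk(F^*\sE\cap V_{\ell})$. By Lemma \ref{filt},
$$\sum_{\ell=0}^N\delta(G_{\ell},Q_{\ell})=p\deg\sE-\rk(\sE)\,\mu(W)
-\mu(\Omega^1_X)\sum_{\ell=1}^N\rk(F^*\sE\cap V_{\ell}).$$
For the subsheaf $F_*W$ itself, this reads
$$0=p\deg F_*W-\rk(V)\,\mu(W)-\mu(\Omega^1_X)\sum_{\ell=1}^N\rk V_{\ell}.$$
Subtract $\rk\sE/\rk V$ times the second equation from the first.
\end{proof}

\begin{thm}\label{main}
Suppose that $K_X\cdot{\rm H}^{n-1}\ge0$.
\begin{itemize}
\item[(i)] Every nonzero subsheaf $\sE\subset F_*W$ satisfies
$$\mu(\sE)-\mu(F_*W)\le\frac{\I(W,X)}{p}.$$
Hence $F_*W$ is semistable if $W\otimes\T^{\ell}(\Omega^1_X)$ is semistable for
$0\le\ell\le n(p-1)$.
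\item[(ii)] If $K_X\cdot{\rm H}^{n-1}>0$, $W$ is stable, and
$W\otimes\T^{\ell}(\Omega^1_X)$ is semistable for $1\le\ell\le n(p-1)$, then
$F_*W$ is stable.
\end{itemize}
\end{thm}

\begin{proof}
(i) We have $\mu(\Omega^1_X)\ge0$ by assumption and $d_{\ell}(\sE)\ge0$ by
Proposition \ref{rank}. So \eqref{ident} and \eqref{sub} give
$$p\,\delta(\sE,F_*W)\le\sum_{\ell=0}^Nr_{\ell}\,\I(Q_{\ell})\le\rk(\sE)\,\I(W,X).$$
Divide by $p\rk\sE$.

(ii) Suppose that $0<\rk\sE<p^n\rk W$ and $\delta(\sE,F_*W)\ge0$. Each term
$\delta(G_{\ell},Q_{\ell})$ or $-\mu(\Omega^1_X)\,d_{\ell}(\sE)$ in \eqref{ident}
is $\le0$, so all of them vanish. In particular $\delta(G_0,W)=0$ and, as
$\mu(\Omega^1_X)>0$, also $d_1(\sE)=0$. Since $V/V_1=W$, the last equality gives
$$\rk G_0=\rk\sE-\rk(F^*\sE\cap V_1)=\frac{\rk W}{\rk V}\,\rk\sE=\frac{\rk\sE}{p^n}.$$
Thus $G_0\subset W$ has $0<\rk G_0<\rk W$ and $\mu(G_0)=\mu(W)$. This contradicts
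the stability of $W$.
\end{proof}

\begin{cor}\label{inst}
If $K_X\cdot{\rm H}^{n-1}\ge0$, then
$$\I(F_*W)\le\frac2p\,\I(W,X)\le p^{n-1}\rk(W)\,\I(W,X).$$
\end{cor}

\begin{proof}
The second inequality holds because $p\ge2$. Theorem \ref{main} gives
$\mu_{\max}(F_*W)-\mu(F_*W)\le\I(W,X)/p$, so it remains to prove the same bound
for $\mu(F_*W)-\mu_{\min}(F_*W)$. For any $G\subset Q$ we have
$\deg(Q/G)\ge\rk(Q/G)\,\mu_{\min}(Q)$, torsion sheaves having nonnegative degree.
Hence
$$\delta(G,Q)=\rk(Q/G)\,\mu(Q)-\deg(Q/G)\le\rk(Q/G)\,\I(Q).$$
Let $F_*W/\sE$ be the last Harder--Narasimhan quotient of $F_*W$. Its rank is
$q=\sum\rk(Q_{\ell}/G_{\ell})>0$. By \eqref{ident} and Proposition \ref{rank},
$$pq\,\bigl(\mu(F_*W)-\mu_{\min}(F_*W)\bigr)=p\,\delta(\sE,F_*W)
\le\sum_{\ell=0}^N\delta(G_{\ell},Q_{\ell})\le q\,\I(W,X),$$
which is the required bound.
\end{proof}

\begin{cor}\label{curves}
Let $X$ be a curve of genus $g$. Then $F_*$ preserves semistability of vector
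bundles if $g\ge1$, and stability if $g\ge2$.
\end{cor}

\begin{proof}
Here $\deg K_X=2g-2$, and the $\T^{\ell}(\Omega^1_X)$, $0\le\ell\le p-1$, are
line bundles. So $\I(W,X)=\I(W)$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
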